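\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Two-sided estimates for exclusion processes]{Two-sided Gaussian
estimates for symmetric exclusion processes with any number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{primary 60K35; secondary 60J27, 60F10}

\keywords{Exclusion process, heat kernel, negative dependence,
permanent, optimal transport}

\begin{abstract}
We prove upper and lower Gaussian estimates for the transition
probability of $n$ symmetric exclusion particles on $\bb Z^d$. They hold
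for all $n$, all times and all configurations, with prefactors $C^n$ and
exponents whose constants do not depend on $n$. This improves the upper
bound of \cite{l}. We deduce them from two estimates valid on every
graph. The transition probability is at most $n^n/n!$ times the
permanent of the one-particle kernel, and it lies between $e^{-I}$ and
$e^{-I/2}$, where $I$ is a mean-field action. The constants $n^n/n!$,
$1$ and $1/2$ are optimal.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

By duality, the motion of finitely many symmetric exclusion particles
determines the correlations of the infinite system. Pointwise bounds on
their transition probability are therefore a basic tool in the study of
fluctuations. Landim \cite{l} proved that $n$ particles on $\bb Z^d$ go
from $\{x_1,\dots,x_n\}$ to $\{y_1,\dots,y_n\}$ in a time $t>C(n)$ with
probability at most
\begin{equation}
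\label{landim}
\sum_\sigma \frac{C(n)}{(1+t)^{nd/2}}
\exp\Big\{-\frac{a_0t}{2(\log t)^2}\,
\Phi\Big(\frac{\Vert\mb y_\sigma-\mb x\Vert\log t}{a_0^2t}\Big)\Big\}\;,
\end{equation}
where $\sigma$ ranges over the permutations and $\Phi$ is the Legendre
transform of $w^2\cosh w$. This bound is Gaussian up to distances
$t/\log t$. It has been used by Erhard and Hairer \cite{eh}, and
complemented with gradient estimates in \cite{efx}, \cite{ehx}. In these
works $n$ is fixed. For fixed $n$ one may also apply Delmotte's
two-sided estimates \cite{de} to the configuration graph, but then all
the constants, including those in the exponent, depend on $n$.

We obtain here two-sided estimates which are uniform in $n$, and which
therefore cover systems with a positive density of particles. The
distance appearing in \eqref{landim} turns out to be the correct one
only away from full density. In general it has to be replaced by a
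transport cost which takes the holes into account.

Let $\mc X$ be a finite or countable set, with symmetric rates
$p(x,y)\ge0$ such that $p(x,x)=0$ and $\sup_x\sum_yp(x,y)<\infty$. A
bond is an unordered pair $b=\{x,y\}$ with $p(x,y)>0$. We write $\sum_b$
for sums over bonds and $\sum_{x,y}$ for sums over ordered pairs. A
particle at $x$ jumps to an empty site $y$ at rate $p(x,y)$. The
occupied set $A_t$ is thus a Markov process on
$\mc E_n=\{A\subset\mc X:|A|=n\}$ with generator
$$
(\mc L_nF)(A)\;=\;\sum_{x\in A,\,y\notin A}p(x,y)
\big[F((A\setminus\{x\})\cup\{y\})-F(A)\big]\;.
$$
Let $f_t(A,B)=f_t(B,A)$ be its transition probability, and let
$\eta_t=\mb 1_{A_t}$. The kernel and the semigroup of a single particle
are denoted by $p_t(x,y)$ and $P_t$. In the \emph{lattice case},
$\mc X=\bb Z^d$ and $p(x,y)=p(y-x)$ for a symmetric, irreducible
probability $p(\cdot)$ of finite range $R$. Unless otherwise stated,
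constants then depend only on $d$ and $p(\cdot)$, and $C$ may vary from
one occurrence to the next.

A \emph{profile} is a function $\rho:\mc X\to[0,1]$ with sum $n$. A
\emph{current} is an antisymmetric function $J(x,y)$ carried by the
bonds. A \emph{path} is a measurable family $(\rho_s,J_s)_{0\le s\le t}$
of profiles and currents such that $\int_0^t\sum_b|J_s|\,ds<\infty$ and
\begin{equation}
\label{cont}
\rho_s(x)\;=\;\rho_0(x)+\int_0^s\sum_yJ_{s'}(y,x)\,ds'\;.
\end{equation}
Set
$$
\Psi(u,m)\;=\;|u|\log\big(1+|u|/m\big)\;,\qquad \chi(a)\;=\;a(1-a)\;,
$$
with $\Psi(0,0)=0$ and $\Psi(u,0)=\infty$ for $u\ne0$. The function
$\Psi$ is of order $u^2/m$ when $|u|\le m$. On a bond $\{x,y\}$, let
$\bar\rho=[\rho(x)+\rho(y)]/2$. The role of the squared distance divided
by the time is played by
$$
D_t(\mu,\nu)\;=\;\inf\int_0^t\bb K(\rho_s,J_s)\,ds\;,\qquad
\bb K(\rho,J)\;=\;\sum_b\Psi\big(J,\chi(\bar\rho)\big)\;,
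$$
where the infimum runs over the paths from $\mu$ to $\nu$. We abbreviate
$D_t(\mb 1_A,\mb 1_B)$ to $D_t(A,B)$. This is a lattice analogue of the
transport costs with nonlinear mobility of \cite{dns}, \cite{clss}.

To define the volume term, partition $\bb Z^d$ into cubes of side
$\ell=\lceil\sqrt{1+t}\,\rceil$, denote by $Q(x)$ the cube containing
$x$, and let
$$
V_t(A)\;=\;\prod_{x\in A}\frac{\ell^d}{|A\cap Q(x)|}\;\ge\;1\;.
$$
For fixed $n$, $V_t(A)$ is of order $(1+t)^{nd/2}$.

\begin{theorem}
\label{t1}
In the lattice case, there exists a finite constant $C_0=C_0(d,p)$ such
that
$$
\frac{C_0^{-n}}{\sqrt{V_t(A)V_t(B)}}\;e^{-C_0D_t(A,B)}
\;\le\;f_t(A,B)\;\le\;
\frac{C_0^{\,n}}{\sqrt{V_t(A)V_t(B)}}\;e^{-D_t(A,B)/C_0}
$$
for all $n\ge1$, $t>0$ and $A$, $B$ in $\mc E_n$.
\end{theorem}

The proof rests on two estimates which require no geometric assumption.
In the first one, $\sigma$ ranges over the bijections from $A$ to $B$.

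\begin{theorem}
\label{t2}
For all $\mc X$, $p$, $n\ge1$, $t>0$ and $A$, $B$ in $\mc E_n$,
$$
f_t(A,B)\;\le\;\frac{n^n}{n!}\,\sum_\sigma\prod_{x\in A}
p_t(x,\sigma(x))\;.
$$
\end{theorem}

For the second one, introduce the mean-field rates
$r(x,y)=p(x,y)\rho(x)[1-\rho(y)]$, and let
\begin{gather*}
h_{x,y}(\rho,\xi)\;=\;r(x,y)(e^{\xi}-1)+r(y,x)(e^{-\xi}-1)\;,\\
\bb L(\rho,J)\;=\;\sum_{b=\{x,y\}}\,\sup_{\xi\in\bb R}
\big\{\xi J(x,y)-h_{x,y}(\rho,\xi)\big\}\;.
\end{gather*}
Denote by $I_t(A,B)$ the infimum of the action
$\int_0^t\bb L(\rho_s,J_s)\,ds$ over the paths from $\mb 1_A$ to
$\mb 1_B$.

\begin{theorem}
\label{t3}
For all $\mc X$, $p$, $n\ge1$, $t>0$ and $A$, $B$ in $\mc E_n$,
$$
e^{-I_t(A,B)}\;\le\;f_t(A,B)\;\le\;e^{-I_t(A,B)/2}\;.
$$
\end{theorem}

We check in Section \ref{sec3} that, in this generality, none of the
constants $n^n/n!$, $1$ and $1/2$ can be improved. The action is a
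lattice version of the rate functional of Kipnis, Olla and Varadhan
\cite{kov}. It also arises in the large deviations of the partial
exclusion process when the capacity of the sites diverges \cite{gs}.
Theorem \ref{t3} involves neither a limit nor an error term. It is close
in spirit to the bounds on the Bethe approximation in \cite{sv},
\cite{ar}.

To compare these results with \eqref{landim}, let
$$
g^a_t(x)\;=\;\frac{e^{-a\Psi(|x|,t)}}{(1+t)^{d/2}}\;,\qquad
G^a_t(A,B)\;=\;\sum_\sigma\prod_{x\in A}g^a_t(\sigma(x)-x)\;.
$$
A single particle satisfies $p_t(x,y)\le Cg_t^{a_1}(y-x)$ for some
$a_1>0$. This classical bound is the case $n=1$ of Theorem \ref{t4}
below. As $n^n/n!\le e^n$, Theorem \ref{t2} gives
\begin{equation}
\label{upper}
f_t(A,B)\;\le\;C^n\,G^{a_1}_t(A,B)
\end{equation}
for all $n$, $t$, $A$, $B$. This is \eqref{landim} without the
logarithms, without the restriction on $t$ and with an exponential
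constant. We show in Section \ref{sec2} that \eqref{upper} can be
reversed when the local densities of $A$ and $B$ stay away from $1$, and
that it cannot be reversed in general. Theorems \ref{t2} and \ref{t3}
are proved in Section \ref{sec3}, and Theorem \ref{t1} in Section
\ref{sec4}. Section \ref{sec5}, which does not rely on the preceding
results, extends \eqref{upper} to labeled particles.

\section{Lower bounds away from full density}
\label{sec2}

This section concerns the lattice case. We use Theorem \ref{t1} to
decide when exclusion particles obey the same lower bound as independent
ones.

\begin{proposition}
\label{p1}
{\rm (a)} For each $\delta>0$, there exist finite constants $C_1$,
$a_2$, depending only on $d$, $p$, $\delta$, such that
$$
f_t(A,B)\;\ge\;C_1^{-n}\,G^{a_2}_t(A,B)
$$
for all $n$, $t$ and all $A$, $B$ in $\mc E_n$ with
$P_t\mb 1_A\le1-\delta$ and $P_t\mb 1_B\le1-\delta$.

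{\rm (b)} Fix $d\ge1$, $t>0$ and $a>0$. For $A=\{1,\dots,L\}^d$,
$B=A+e_1$ and $n=L^d$,
$$
\lim_{L\to\infty}\big\{f_t(A,B)/G^a_t(A,B)\big\}^{1/n}\;=\;0\;.
$$
\end{proposition}

The hypothesis of (a) holds for all sets with $\delta=1/2$ as soon as
$t\ge Cn^{2/d}$. It also holds for all sets and all $t\ge1$ with some
$\delta=\delta(n)>0$, because $P_t\mb 1_A\le\sup P_1\mb 1_A$.

The proof requires three lemmas, none of which uses the theorems of the
introduction. We first record some properties of $\Psi$. It is jointly
convex, lower semicontinuous and homogeneous of degree one, hence
subadditive. It decreases in $m$ and, for $\lambda\ge1$,
\begin{equation}
\label{psi}
\begin{gathered}
\Psi(u,m)\le u^2/m\;,\qquad \Psi(u,m/\lambda)\le\lambda\Psi(u,m)\;,\qquad
\Psi(\lambda u,m)\le\lambda^2\Psi(u,m)\;,\\
\Psi(u+v,m)\le2\Psi(u,m)+2\Psi(v,m)\;.
\end{gathered}
\end{equation}
Let $P_s$ act on functions of two sites by
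$(P_sJ)(x,y)=\sum_zp_s(0,z)J(x+z,y+z)$. For a nonnegative function $m$
on the bonds, Jensen's inequality and the concavity of $\chi$ give
\begin{equation}
\label{smooth}
\sum_b\Psi(P_sJ,P_sm)\le\sum_b\Psi(J,m)\;,\qquad
\bb K(P_s\rho,P_sJ)\le\bb K(\rho,J)\;.
\end{equation}
Time reversal shows that $D_t$ is symmetric. Running a path of duration
$t$ in time $t'$ changes its cost to
$\int_0^t\sum_b\Psi(J_s,\chi(\bar\rho_s)t'/t)\,ds$. By rescaling and
concatenation,
\begin{equation}
\label{chain}
D_{t'}\le\max\{1,t/t'\}\,D_t\;,\qquad
D_t(\mu_0,\mu_k)\le k\sum_{i=1}^kD_t(\mu_{i-1},\mu_i)\;.
\end{equation}

The current of the heat flow is
$$
J^\rho(x,y)\;=\;p(x,y)[\rho(x)-\rho(y)]\;=\;r(x,y)-r(y,x)\;.
$$
For a profile with values in $(0,1)$, let
$$
\bb F(\rho)\;=\;\sum_{x,y:\,p(x,y)>0}
\frac{[\rho(y)-\rho(x)]^2}{\chi(\rho(x))}\;.
$$
Since $\chi(\bar\rho)\ge\chi(\rho(x))/2$, for every real $c$,
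\begin{equation}
\label{KF}
\bb K(\rho,cJ^\rho)\;\le\;2c^2\,\bb F(\rho)\;.
\end{equation}

\begin{lemma}
\label{fisher}
For every profile $\mu$ and all $s$, $t>0$,
$$
\bb F(P_s\mu)\;\le\;Cn/s\;,\qquad D_t(\mu,P_t\mu)\;\le\;Cn\;.
$$
\end{lemma}

\begin{proof}
Let $\rho=P_s\mu$. By irreducibility, $0<\rho<1$. We have
$\rho(x)=E[\mu(x+X)]$, where $X=\sum_wwN_w$ and the $N_w$ are
independent Poisson variables of means $sp(w)$. Fix $w$ with
$\lambda=sp(w)>0$ and let $Y=N_w/\lambda-1$, so that $E[Y]=0$ and
$E[Y^2]=1/\lambda$. The identity $E[N_wF(N_w)]=\lambda E[F(N_w+1)]$
gives
$$
\rho(x+w)-\rho(x)\;=\;E[Y\mu(x+X)]\;=\;-E[Y\{1-\mu(x+X)\}]\;.
$$
By the Cauchy--Schwarz inequality, the square of this quantity is
bounded both by $\rho(x)E[Y^2\mu(x+X)]$ and by $[1-\rho(x)]/\lambda$.
Use the first bound where $\rho(x)\le1/2$, and the second one at the
remaining sites, of which there are at most $2n$. This yields
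$\sum_x[\rho(x+w)-\rho(x)]^2/\chi(\rho(x))\le6n/\lambda$. Summing over
$w$ proves the first claim.

For the second one, take $\rho_s=P_{s^2/t}\,\mu$ and
$J_s=(2s/t)J^{\rho_s}$. By \eqref{KF} and the first claim,
$\bb K(\rho_s,J_s)\le Cn/t$ for $0<s\le t$.
\end{proof}

\begin{lemma}
\label{volume}
For each $a>0$, there exists $C(a)$ such that
$G^a_t(A,B)\le C(a)^n/V_t(B)$ for all $n$, $t$, $A$, $B$.
\end{lemma}

\begin{proof}
Let $z(y)=\ell^d/|B\cap Q(y)|$ for $y\in B$. Expanding the product below
and keeping only the bijections, we get
$$
G^a_t(A,B)\,V_t(B)\;\le\;\prod_{x\in A}\sum_{y\in B}g^a_t(y-x)z(y)
\;\le\;\prod_{x\in A}\sum_Q\ell^d\max_{y\in Q}g^a_t(y-x)\;.
$$
The sum over the cubes is bounded by a constant $C(a)$, because
$\Psi(|x|,t)\ge\Psi(|x|,\ell^2)\ge|x|/2\ell$ when $|x|\ge\ell$.
\end{proof}

Let $W_t(A,B)=\min_\sigma\sum_{x\in A}\Psi(|\sigma(x)-x|,t)$ be the
optimal matching cost. The next lemma realizes it by a flow of bounded
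density. As in McCann's displacement interpolation \cite{m}, the point
is that particles matched optimally for the quadratic cost do not
collide.

\begin{lemma}
\label{flow}
There exists a constant $C_2$ with the following property. For all $n$,
$t$, $A$, $B$, equation \eqref{cont} has a solution
$(\mu_s,J_s)_{0\le s\le t}$ from $\mb 1_A$ to $\mb 1_B$ such that
$0\le\mu_s\le C_2$ and
$$
\int_0^t\sum_b\Psi(J_s,\bar\mu_s)\,ds\;\le\;C_2\,W_t(A,B)\;.
$$
\end{lemma}

\begin{proof}
We first move a unit mass from $x$ to $x+v$, $v\ne0$, in time $T$. Let
$L=\lceil|v|\rceil$. The points $x+\lfloor kv/L\rfloor$, $0\le k\le L$,
rounded coordinate by coordinate, have increments in $\{-1,0,1\}^d$. By
irreducibility, there is $N_0=N_0(p)$ such that each increment is a sum
of exactly $N_0$ vectors which vanish or belong to the support of $p$.
We obtain sites $w_0=x,\dots,w_N=x+v$, with $N=N_0L$. Put the mass at
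$w_k$ at time $kT/N$, and interpolate linearly between these Dirac
masses. At time $s$ the mass lies within distance $C$ of $x+sv/T$. The
current is either zero, or equal to $N/T$ on a single bond, on which
$\bar\mu=1/2$. The cost is thus at most
$\Psi(N,T/2)\le C\Psi(|v|,T)$.

Let now $\sigma$ attain $W_t(A,B)$. Split $A$ into the groups
$$
A^0=\{x:|\sigma(x)-x|\le t\}\;,\qquad
A^k=\{x:2^{k-1}t<|\sigma(x)-x|\le2^kt\}\;,\quad k\ge1\;.
$$
Let $\sigma_k:A^k\to\sigma(A^k)$ be a bijection which minimizes
$\sum_x|\sigma_k(x)-x|^2$. We move the groups one after the other.
During a period of length $T_k=2^{-k-1}t$, all the points $x$ of $A^k$
travel to $\sigma_k(x)$ as above, while the other particles rest.

Take $x\ne x'$ in $A^k$, with images $y$, $y'$ under $\sigma_k$.
Minimality gives $(x-x')\cdot(y-y')\ge0$. Hence, for $0\le c\le1$,
$$
|(1-c)(x-x')+c(y-y')|^2\;\ge\;(1-c)^2+c^2\;\ge\;1/2\;.
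$$
The moving group has therefore a bounded density. The resting particles
add at most $2$ to it.

By subadditivity, the total cost is at most
$C\sum_k\sum_{x\in A^k}\Psi(|\sigma_k(x)-x|,T_k)$. For $k=0$, the inner
sum is bounded by
$$
\frac2t\sum_{x\in A^0}|\sigma(x)-x|^2\;\le\;
C\sum_{x\in A^0}\Psi(|\sigma(x)-x|,t)\;.
$$
For $k\ge1$, \eqref{psi} gives
$\Psi(u,T_k)\le[1+u^2/(2^kt)^2]\,\Psi(2^kt,T_k)$. By the minimality of
$\sigma_k$, the inner sum is bounded by
$$
2|A^k|\,2^kt\log(1+2^{2k+1})\;\le\;C|A^k|\,\Psi(2^{k-1}t,t)\;\le\;
C\sum_{x\in A^k}\Psi(|\sigma(x)-x|,t)\;.
$$
It remains to sum over $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
(a) The flow $(\mu_s,J_s)$ of Lemma \ref{flow} may exceed density one,
so we send only a fraction of the mass at a time. Let
$M=\lceil2C_2/\delta\rceil$ and, for $1\le k\le M$,
$$
\rho^k_s=\frac1M\,P_t\big[(M-k)\mb 1_A+(k-1)\mb 1_B+\mu_s\big]\;,\qquad
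J^k_s=\frac1M\,P_tJ_s\;.
$$
Then $\rho^k_s\le1-\delta/2$, so that
$\chi(\bar\rho^k_s)\ge(\delta/2M)P_t\bar\mu_s$. By \eqref{psi} and
\eqref{smooth}, each of these $M$ paths costs at most
$C(\delta)W_t(A,B)$. Put end to end, they join $P_t\mb 1_A$ to
$P_t\mb 1_B$. Lemma \ref{fisher} and \eqref{chain} now give
$$
D_t(A,B)\;\le\;C(\delta)\,\{n+W_t(A,B)\}\;.
$$
On the other hand, by Lemma \ref{volume} and the symmetry of $G^1_t$,
for every $a>0$,
$$
G^{a+1}_t(A,B)\;\le\;e^{-aW_t(A,B)}\,G^1_t(A,B)\;\le\;
\frac{C^n\,e^{-aW_t(A,B)}}{\sqrt{V_t(A)V_t(B)}}\;\cdot
$$
Choose $a=C_0C(\delta)$ and apply the lower bound of Theorem \ref{t1}.

(b) Consider a path from $\mb 1_A$ to $\mb 1_B$, and let
$N=\int_0^t\sum_b|J_s|\,ds$. By \eqref{cont},
$|\sum_x\varphi(x)[\rho_s(x)-\mb 1_A(x)]|\le RN$ for every bounded
$1$-Lipschitz function $\varphi$. Taking $s=t$ and for $\varphi$ a
truncation of the first coordinate, we find that $n\le RN$. Next take
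$\varphi(x)=\operatorname{dist}(x,A^c)$. At most $CL^{d-1/2}$ sites of
$A$ satisfy $\varphi\le\sqrt L$, so that, by conservation of mass,
$$
\sum_x|\rho_s(x)-\mb 1_A(x)|\;=\;2\sum_{x\in A}[1-\rho_s(x)]\;\le\;
CL^{d-1/2}+\frac{2RN}{\sqrt L}\;\le\;\frac{CN}{\sqrt L}\;\cdot
$$
At most $CL^{d-1}$ bonds join $A$ to $A^c$. On any other bond,
$\chi(\bar\rho_s)$ is bounded by the mean of $|\rho_s-\mb 1_A|$ over the
two endpoints. Hence $\sum_b\chi(\bar\rho_s)\le CN/\sqrt L$. By Jensen's
inequality, the path costs at least $\Psi(N,CtN/\sqrt L)$, and therefore
$$
D_t(A,B)\;\ge\;(n/R)\log\big(1+\sqrt L/Ct\big)\;.
$$
By Theorem \ref{t1}, $f_t(A,B)^{1/n}$ tends to $0$, whereas
$G^a_t(A,B)^{1/n}\ge g^a_t(e_1)>0$.
\end{proof}

\section{Estimates on arbitrary graphs}
\label{sec3}

In this section $\mc X$ and $p$ are general. Denote by $\bb P_A$,
$\bb E_A$ the law and the expectation of the process started from $A$,
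and let $\langle\theta,\rho\rangle=\sum_x\theta(x)\rho(x)$.

We rely on two known results. The first one is the van der Waerden
inequality of Egorychev and Falikman, in the form given by Gurvits
\cite{g}: for every $n\times n$ matrix $M$ with nonnegative entries,
\begin{equation}
\label{vdw}
\inf_{z\in(0,\infty)^n}\frac{\prod_i\sum_jM_{ij}z_j}{\prod_jz_j}
\;\le\;\frac{n^n}{n!}\,\per M\;.
\end{equation}
The second one is due to Borcea, Br\"and\'en and Liggett \cite[Theorem
5.2]{bbl}: the law of $\eta_s$ under $\bb P_A$ is strongly Rayleigh. We
only need the following consequence, known as the Rayleigh property. If
$\pi_{s,\theta}$ is this law tilted by the weight
$e^{\langle\theta,\eta\rangle}$, then
\begin{equation}
\label{ray}
\Cov_{\pi_{s,\theta}}(\eta(x),\eta(y))\;\le\;0\quad\text{for }x\ne y\;.
\end{equation}
The property is stated for finitely supported $\theta$. Since there are
only $n$ particles, it extends to bounded $\theta$ by dominated
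convergence.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $z\ge0$ be a function supported by $B$. Set $u_s=P_{t-s}z$ and
$F_s(U)=\prod_{x\in U}u_s(x)$. The jumps suppressed by the exclusion
rule can be grouped by bonds, which gives
$$
(\partial_s+\mc L_n)F_s(U)\;=\;-\sum_{b=\{x,y\}\subset U}p(x,y)\,
[u_s(y)-u_s(x)]^2\,F_s(U\setminus\{x,y\})\;\le\;0\;.
$$
Thus $\bb E_A[F_t(A_t)]\le F_0(A)$, an instance of Liggett's comparison
inequality \cite[Proposition VIII.1.7]{li}. In other words,
$$
f_t(A,B)\prod_{y\in B}z(y)\;\le\;\prod_{x\in A}\sum_{y\in B}
p_t(x,y)z(y)\;.
$$
Optimize over $z$ and apply \eqref{vdw}.
\end{proof}

Both halves of Theorem \ref{t3} come from the same identity. If $\eta$
is a random configuration with mean $\rho$, then
\begin{equation}
\label{id}
\begin{aligned}
&p(x,y)\,E\big[\eta(x)\{1-\eta(y)\}(e^\xi-1)+
\eta(y)\{1-\eta(x)\}(e^{-\xi}-1)\big]\\
&\qquad=\;h_{x,y}(\rho,\xi)\;-\;p(x,y)\Cov(\eta(x),\eta(y))\,
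(e^\xi+e^{-\xi}-2)\;.
\end{aligned}
\end{equation}
The lower bound uses the sign of the covariance, and the upper bound its
size.

\begin{lemma}
\label{low}
For every path from $\mb 1_A$ to $\mb 1_B$,
$$
-\log f_t(A,B)\;\le\;\int_0^t\bb L(\rho_s,J_s)\,ds\;.
$$
\end{lemma}

\begin{proof}
Fix $\kappa>0$. For $\theta$ in $[-\kappa,\kappa]^{\mc X}$ and a profile
$\mu$, let
$$
\Lambda_s(\theta)=\log\bb E_A\big[e^{\langle\theta,\eta_s\rangle}\big]\;,
\qquad
\bb H(\mu,\theta)=\sum_{b=\{x,y\}}h_{x,y}\big(\mu,\theta(y)-\theta(x)\big)\;.
$$
The last series converges absolutely. Let $m=m_{s,\theta}$ be the mean
of $\pi_{s,\theta}$. By the forward equation,
$\partial_s\Lambda_s(\theta)$ is the sum over the bonds of the left hand
side of \eqref{id}, computed under $\pi_{s,\theta}$ with
$\xi=\theta(y)-\theta(x)$. It is thus bounded uniformly in $s$ and
$\theta$ and, by \eqref{ray},
\begin{equation}
\label{hj}
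\partial_s\Lambda_s(\theta)\;\ge\;\bb H(m,\theta)\;.
\end{equation}

Define
$$
\Gamma(s)\;=\;\max_{\theta\in[-\kappa,\kappa]^{\mc X}}
\big\{\langle\theta,\rho_s\rangle-\Lambda_s(\theta)\big\}\;.
$$
The maximum is attained, since the expression in braces is continuous
for the product topology. Let $\theta$ be a maximizer at time $s$. The
derivative of this expression in $\theta(x)$ is $\rho_s(x)-m(x)$. Hence
$\theta(x)=\kappa$ if $\rho_s(x)>m(x)$, and $\theta(x)=-\kappa$ if
$\rho_s(x)<m(x)$. For any profile $\mu$,
$$
\frac{\partial\,\bb H(\mu,\theta)}{\partial\mu(x)}=\sum_yp(x,y)\Big\{
[1-\mu(y)]\big(e^{\theta(y)-\theta(x)}-1\big)-
\mu(y)\big(e^{\theta(x)-\theta(y)}-1\big)\Big\}\;.
$$
This is nonpositive if $\theta(x)=\kappa$ and nonnegative if
$\theta(x)=-\kappa$. It follows that $\bb H(\cdot,\theta)$ does not
increase along the segment from $m$ to $\rho_s$. By \eqref{hj},
$\partial_s\Lambda_s(\theta)\ge\bb H(\rho_s,\theta)$.

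By \eqref{cont}, $s\mapsto\rho_s$ is absolutely continuous and almost
everywhere differentiable in $\ell^1(\mc X)$. In particular, $\Gamma$ is
absolutely continuous. The function
$s'\mapsto\langle\theta,\rho_{s'}\rangle-\Lambda_{s'}(\theta)$ lies
below $\Gamma$ and touches it at $s'=s$. So, for almost every $s$,
$$
\Gamma'(s)\;=\;\sum_{b=\{x,y\}}[\theta(y)-\theta(x)]J_s(x,y)-
\partial_s\Lambda_s(\theta)\;\le\;\bb L(\rho_s,J_s)\;.
$$
Finally, $\Gamma(0)=0$, and the choice $\theta=-\kappa\mb 1_{B^c}$ shows
that $\Gamma(t)\ge-\log\bb E_A[e^{-\kappa|A_t\setminus B|}]$. Integrate
in time and let $\kappa\to\infty$.
\end{proof}

\begin{lemma}
\label{up}
Let $Z\ge0$ be a bounded function of the trajectory on $[0,T]$ such that
$\bb E_A[Z]=1$, and let $\rho_s=\bb E_A[Z\eta_s]$. There are currents
$J_s$ for which $(\rho_s,J_s)$ is a path and
$$
\int_0^T\bb L(\rho_s,J_s)\,ds\;\le\;2\log\Vert Z\Vert_\infty\;.
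$$
\end{lemma}

\begin{proof}
Let $\bb Q=Z\,\bb P_A$, and let $N_s(x,y)$ count the jumps from $x$ to
$y$ up to time $s$. The mean of $dN_s(x,y)$ under $\bb Q$ is dominated
by $\Vert Z\Vert_\infty\,p(x,y)\,\bb E_A[\eta_s(x)]\,ds$. It has
therefore a density $j_s(x,y)$, and $\sum_{x,y}j_s(x,y)$ is bounded. The
currents $J_s(x,y)=j_s(x,y)-j_s(y,x)$ satisfy \eqref{cont}.

Write $r=r(x,y)$ and $r'=r(y,x)$. By the Cauchy--Schwarz inequality,
$p(x,y)|\Cov(\eta(x),\eta(y))|\le\sqrt{rr'}$. Since
$e^\xi+e^{-\xi}-2=|e^\xi-1|\,|e^{-\xi}-1|$, the right hand side of
\eqref{id} is at most
\begin{equation}
\label{double}
h_{x,y}(\rho,\xi)+\frac r2(e^\xi-1)^2+\frac{r'}2(e^{-\xi}-1)^2
\;=\;\frac12\,h_{x,y}(\rho,2\xi)\;.
\end{equation}

Let $\xi_s(x,y)$ be deterministic, bounded, measurable, antisymmetric
and carried by finitely many bonds. The exponential martingale
$$
M_T=\exp\sum_{x,y}\int_0^T\Big\{\xi_s(x,y)\,dN_s(x,y)-
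p(x,y)\eta_s(x)[1-\eta_s(y)]\big(e^{\xi_s(x,y)}-1\big)ds\Big\}
$$
has mean one under $\bb P_A$. By Jensen's inequality,
$E_{\bb Q}[\log M_T]\le\log E_{\bb Q}[M_T]\le\log\Vert Z\Vert_\infty$.
In view of \eqref{id} and \eqref{double},
$$
\frac12\int_0^T\sum_{b=\{x,y\}}\Big\{2\xi_s(x,y)J_s(x,y)-
h_{x,y}\big(\rho_s,2\xi_s(x,y)\big)\Big\}\,ds\;\le\;
\log\Vert Z\Vert_\infty\;.
$$
On finitely many oriented bonds, choose at each time the best value of
$\xi$ in a finite set of rationals containing $0$. Let both finite sets
increase. The lemma follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The lower bound is Lemma \ref{low}. For the upper bound we may assume
that $f_t(A,B)>0$. Apply Lemma \ref{up} with $T=t$ and
$Z=\mb 1\{A_t=B\}/f_t(A,B)$.
\end{proof}

We end the section with the optimality of the constants. Let
$|\mc X|=n$, let $p$ be irreducible and let $A=B=\mc X$. Then
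$f_t(A,B)=1$, while the sum in Theorem \ref{t2} tends to $n!/n^n$ as
$t\to\infty$.

For Theorem \ref{t3}, take $\mc X=\{1,2\}$, $p(1,2)=1$, $A=\{1\}$ and
$B=\{2\}$, so that $f_t(A,B)=(1-e^{-2t})/2$. If $\alpha_s=\rho_s(1)$,
the two rates are $\alpha^2$ and $(1-\alpha)^2$, and
$J(1,2)=-\dot\alpha$. Along the path $\alpha_s=1-s/t$ we have
$\bb L\le t^{-1}\log(1/t\alpha^2)-t^{-1}+1$, whence
$I_t\le\log(1/t)+1+t$. Thus $-\log f_t/I_t\to1$ as $t\to0$. On the other
hand, $h_{1,2}$ vanishes at $\xi=2\log[(1-\alpha)/\alpha]$. Every path
has to go from $\alpha=1/2$ to $\alpha=0$, so that
$$
I_t\;\ge\;\int_0^{1/2}2\log\frac{1-\alpha}{\alpha}\,d\alpha\;=\;2\log2\;.
$$
Thus $-\log f_t/I_t\to1/2$ as $t\to\infty$.

\section{Two-sided Gaussian estimates}
\label{sec4}

We return to the lattice case and prove Theorem \ref{t1}. The first step
is to compare the action with the transport cost.

\begin{lemma}
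\label{comp}
For every profile $\rho$ and every current $u$,
$$
\bb K(\rho,u)\;\le\;8\,\bb L(\rho,J^\rho+u)\;.
$$
If $0<\rho<1$, then also
$\bb L(\rho,J^\rho+u)\le C\{\bb K(\rho,u)+\bb F(\rho)\}$.
\end{lemma}

\begin{proof}
Fix a bond and orient it so that $u=u(x,y)\ge0$. Let $r=r(x,y)$,
$r'=r(y,x)$, $m=\chi(\bar\rho)$ and $\omega(\xi)=e^\xi-1-\xi\ge0$. The
contribution of the bond to $\bb L$ is
$$
\bb L_b\;=\;\sup_\xi\{\xi u-r\,\omega(\xi)-r'\omega(-\xi)\}\;.
$$
For $c\ge0$, we have
$\sup_{\xi\ge0}\{\xi u-c\,\omega(\xi)\}=(c+u)\log(1+u/c)-u$. This lies
between $\Psi(u,c)/2$ and $\Psi(u,c)$, because
$2a/(2+a)\le\log(1+a)\le a$ for $a\ge0$. Now
$\omega(-\xi)\le\omega(\xi)$ for $\xi\ge0$, and
$r+r'\le2\min\{\bar\rho,1-\bar\rho\}\le4m$. Hence
$\bb L_b\ge\Psi(u,4m)/2\ge\Psi(u,m)/8$, which is the first claim.

Dropping the term in $r'$, we get
$\bb L_b\le\Psi(u,r)\le C\Psi(u,m/\lambda)$, where
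$$
\lambda\;=\;\frac{\bar\rho}{\rho(x)}\cdot\frac{1-\bar\rho}{1-\rho(y)}\;\cdot
$$
If $\lambda\le4$, then $\Psi(u,m/\lambda)\le4\Psi(u,m)$. Suppose that
$\lambda>4$. One of the two factors is at least $\sqrt\lambda>2$. If it
is the first one, then $\rho(y)-\rho(x)=2[\bar\rho-\rho(x)]\ge\bar\rho$
and
$$
\frac{[\rho(y)-\rho(x)]^2}{\chi(\rho(x))}\;\ge\;
\frac{\bar\rho^{\,2}}{\rho(x)}\;\ge\;m\sqrt\lambda\;.
$$
If it is the second one, the same argument applied to $1-\rho$ gives
$[\rho(y)-\rho(x)]^2/\chi(\rho(y))\ge m\sqrt\lambda$. In both cases, the
bond contributes at least $m\sqrt\lambda$ to $\bb F(\rho)$.

Finally, $a\log(1+\lambda a)\le5a\log(1+a)+5\sqrt\lambda$ for all
$a\ge0$. Indeed, for $a\ge\lambda^{1/4}$ we have
$1+\lambda a\le(1+a)^5$. For smaller $a$, the left hand side is at most
its value at $\lambda^{1/4}$, hence at most $5\sqrt\lambda$. Taking
$a=u/m$ gives $\Psi(u,m/\lambda)\le5\Psi(u,m)+5m\sqrt\lambda$, and the
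second claim follows.
\end{proof}

The volume term is the price of running the heat flow backwards.

\begin{lemma}
\label{back}
Let $\rho_s=P_s\mb 1_B$. Then
$$
\int_0^{t/2}\bb L(\rho_s,-J^{\rho_s})\,ds\;\le\;\log V_t(B)+Cn\;.
$$
\end{lemma}

\begin{proof}
For the current $-J^\rho=r'-r$, the supremum which defines $\bb L$ is
attained at $\xi=\log(r'/r)$, and equals $(r-r')\log(r/r')$. Let
$$
S(\rho)\;=\;-\sum_x\big\{\rho(x)\log\rho(x)+
[1-\rho(x)]\log[1-\rho(x)]\big\}\;\ge\;0\;.
$$
A summation by parts gives
$(d/ds)S(\rho_s)=\sum_b(r-r')\log(r/r')$. This computation is legitimate
because, locally uniformly in $s>0$, $\rho_s(x)$ decays exponentially in
$|x|$, while $|\log\chi(\rho_s(x))|$ grows at most polynomially. The
integral is therefore bounded by $S(\rho_{t/2})$.

Write $\rho_{t/2}=\sum_Qk_Q\nu_Q$, where the sum runs over the cubes
which meet $B$, $k_Q=|B\cap Q|$ and $\nu_Q=P_{t/2}\mb 1_{B\cap Q}/k_Q$.
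Under the probability $\nu_Q$, the mean distance to a point $x_Q$ of $Q$
is at most $C\ell$. The relative entropy of $\nu_Q$ with respect to the
probability proportional to $e^{-|x-x_Q|/\ell}$ is nonnegative, so that
$-\sum_x\nu_Q(x)\log\nu_Q(x)\le\log\ell^d+C$. Since $-a\log a$ is
subadditive on $\bb R_+$, and $-(1-a)\log(1-a)\le a$ on $[0,1]$,
$$
S(\rho_{t/2})\;\le\;n+\sum_Qk_Q\big\{\log(\ell^d/k_Q)+C\big\}
\;\le\;\log V_t(B)+Cn\;,
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We begin with the upper bound. By irreducibility, $f_t(A,B)>0$. Apply
Lemma \ref{up} with $T=t/2$ and $Z=f_{t/2}(A_{t/2},B)/f_t(A,B)$. As
$g^a_{t/2}\le Cg^a_t$, estimate \eqref{upper} and Lemma \ref{volume}
give
$$
\log\Vert Z\Vert_\infty\;\le\;\Delta_B\;:=\;
Cn-\log V_t(B)-\log f_t(A,B)\;.
$$
We obtain a path $(\rho_s,J_s)_{0\le s\le t/2}$, of action at most
$2\Delta_B$, from $\mb 1_A$ to the profile
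$$
\nu\;=\;\sum_{U\in\mc E_n}\frac{f_{t/2}(A,U)\,f_{t/2}(U,B)}{f_t(A,B)}\,
\mb 1_U\;.
$$
Write $J_s=J^{\rho_s}+u_s$, so that $P_tJ_s=J^{P_t\rho_s}+P_tu_s$. By
\eqref{psi}, \eqref{smooth}, \eqref{KF} and Lemmas \ref{fisher},
\ref{comp},
$$
\bb K(P_t\rho_s,P_tJ_s)\;\le\;2\,\bb K(\rho_s,u_s)+4\,\bb F(P_t\rho_s)
\;\le\;16\,\bb L(\rho_s,J_s)+Cn/t\;.
$$
Since $(P_t\rho_s,P_tJ_s)$ is a path and $D_t\le D_{t/2}$, we get
$D_t(P_t\mb 1_A,P_t\nu)\le32\Delta_B+Cn$. The profile $\nu$ does not
change when $A$ and $B$ are exchanged. Hence also
$D_t(P_t\mb 1_B,P_t\nu)\le32\Delta_A+Cn$. Apply \eqref{chain} to the
profiles $\mb 1_A$, $P_t\mb 1_A$, $P_t\nu$, $P_t\mb 1_B$, $\mb 1_B$, and
use Lemma \ref{fisher} for the first and last steps. The result is
$$
D_t(A,B)\;\le\;Cn-256\log\Big\{f_t(A,B)\sqrt{V_t(A)V_t(B)}\Big\}\;,
$$
which is the upper bound.

We turn to the lower bound. By \eqref{chain}, there is a path
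$(\mu_s,u_s)$ from $\mb 1_A$ to $\mb 1_B$, indexed by $[t/4,t/2]$, whose
transport cost is at most $4D_t(A,B)+1$. Define a path on $[0,t]$ by
$$
(\rho_s,J_s)\;=\;
\begin{cases}
(P_s\mb 1_A,\;J^{\rho_s})&\text{if }0\le s\le t/4\;,\\
(P_s\mu_s,\;J^{\rho_s}+P_su_s)&\text{if }t/4<s\le t/2\;,\\
(P_{t-s}\mb 1_B,\;-J^{\rho_s})&\text{if }t/2<s\le t\;.
\end{cases}
$$
The first piece has zero action. On the second one, by Lemmas
\ref{comp}, \ref{fisher} and \eqref{smooth},
$\bb L(\rho_s,J_s)\le C\{\bb K(\mu_s,u_s)+n/t\}$. The third one is
estimated in Lemma \ref{back}. Lemma \ref{low} therefore yields
$$
-\log f_t(A,B)\;\le\;\log V_t(B)+CD_t(A,B)+Cn\;.
$$
To conclude, average this inequality with the one in which $A$ and $B$
are exchanged.
\end{proof}

\section{Uniform Gaussian estimates for labeled particles}
\label{sec5}

In \cite{l}, the bound \eqref{landim} is derived from its analogue for
the stirring process. We show here that this analogue also has a version
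which is uniform in $n$ and free of logarithms.

Consider the lattice case, and let $\mc B_n$ be the set of vectors
$\mb x=(x_1,\dots,x_n)$ of distinct sites. The contents of the endpoints
of each bond $\{x,y\}$ are exchanged at rate $p(y-x)$. Denote by
$\nabla_{x,y}u$ the increment of a function $u$ under the exchange of
$x$ and $y$. The generator is $L_n=\sum_bp(y-x)\nabla_{x,y}$. Let
$q_t(\mb x,\mb y)$ be the transition probability, which is symmetric,
and let $\mc D$ be the Dirichlet form of $L_n$ for the counting measure.

\begin{theorem}
\label{t4}
Let $a_1=1/8R^2$. There exists $C_3=C_3(d,p)$ such that
$$
q_t(\mb x,\mb y)\;\le\;C_3^{\,n}\prod_{i=1}^ng^{a_1}_t(y_i-x_i)
$$
for all $n\ge1$, $t>0$ and $\mb x$, $\mb y$ in $\mc B_n$.
\end{theorem}

No lower bound of this form holds uniformly in $n$: summed over the
labelings, it would contradict Proposition \ref{p1} (b).

As in \cite{l}, the diagonal estimate comes from a logarithmic Sobolev
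inequality on cubes. We need its constant to be independent of $n$. The
bisection argument below appears in \cite{df} for $d=1$.

\begin{lemma}
\label{lsi}
There exists $C_4=C_4(d,p)$ such that
$$
\sum_{\mb x}u(\mb x)^2\log u(\mb x)^2\;\le\;C_4\,k^2\,\mc D(u)-
n\log(k^d/e)
$$
for every power of two $k$ and every $u:\mc B_n\to\bb R$ with
$\sum_{\mb x}u(\mb x)^2=1$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a box whose sides are equal to $k$ or $k/2$, the longest
being $k$. Fill it with $|\Omega|$ distinct labels, in uniformly random
order. Let $c(\Omega)$ be the best constant in
$$
\Ent(u^2)\;\le\;c(\Omega)\sum E[(\nabla_{x,y}u)^2]\;,
$$
where the sum runs over the nearest neighbor edges of $\Omega$ and
$\Ent(F)=E[F\log F]-E[F]\log E[F]$.

Cut a longest side in half. This produces two congruent boxes
$\Omega_1$, $\Omega_2$. Let $U$ be the set of labels in $\Omega_1$, and
let $v(U)=E[u^2\,|\,U]^{1/2}$. Then
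$\Ent(u^2)=E[\Ent(u^2\,|\,U)]+\Ent(v^2)$. Given $U$, the two halves are
independent and uniformly arranged. By tensorization, the first term
contributes at most $c(\Omega_1)$ to $c(\Omega)$. For the second one we
use the inequality of Lee and Yau \cite[Theorem 5]{ly} for the
Bernoulli--Laplace model at density $1/2$:
$$
\Ent(v^2)\;\le\;\frac C{|\Omega|}\,E\Big[\sum_{i\in U,\,j\notin U}
\big\{v((U\setminus\{i\})\cup\{j\})-v(U)\big\}^2\Big]\;.
$$
By the triangle inequality in $L^2$, the right hand side is at most
$$
\frac C{|\Omega|}\sum_{x\in\Omega_1,\,y\in\Omega_2}
E[(\nabla_{x,y}u)^2]\;.
$$
Join $x$ to $y$ by changing one coordinate after the other. The exchange
of $x$ and $y$ is a product of at most $2dk$ exchanges along this route,
each edge being used at most twice. An edge lies on at most $Ck^{d+1}$
routes. By the Cauchy--Schwarz inequality and the invariance of the
uniform measure, $c(\Omega)\le c(\Omega_1)+Ck^2$. Iterating, we get
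$c(\Omega)\le Ck^2$.

Now partition $\bb Z^d$ into cubes of side $k$. Partition $\mc B_n$ into
cells by prescribing the cube of each particle. The uniform measure on a
cell is a product over the occupied cubes, and each factor is the image
of a uniform arrangement in which the holes have been labeled too. It
satisfies therefore a logarithmic Sobolev inequality with constant
$Ck^2$. With $N=k^d$, there are
$N!/(N-j)!\ge(N!)^{j/N}\ge(N/e)^j$ ways of placing $j$ labeled particles
in a cube. Each cell $\mc C$ has thus at least $(k^d/e)^n$ points.
Writing $w=\sum_{\mc C}u^2\le1$, we obtain
$$
\sum_{\mc C}u^2\log u^2\;\le\;Ck^2\sum_{\mc C}\sum(\nabla_{x,y}u)^2
\;-\;w\,n\log(k^d/e)\;,
$$
where the inner sum runs over the nearest neighbor edges inside the
cubes. Add these inequalities over the cells. By irreducibility, a
nearest neighbor exchange is a product of a bounded number of exchanges
along nearby bonds. The total gradient term is therefore at most
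$Ck^2\mc D(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $u\ge0$ satisfy $\sum u^2=1$, and let $\epsilon>0$. Apply Lemma
\ref{lsi} with the largest $k$ such that $C_4k^2\le2\epsilon$. If there
is no such $k$, use instead that $u\le1$. In both cases,
$$
\sum u^2\log u\;\le\;\epsilon\,\mc D(u)+\beta(\epsilon)\;,\qquad
\beta(\epsilon)=n\{C-(d/4)\log\epsilon\}\;.
$$
By \cite[Corollary 2.2.8]{d}, such a family of inequalities implies that
the norm of $e^{tL_n}$ from $\ell^2$ to $\ell^\infty$ is at most
$\exp\{t^{-1}\int_0^t\beta(\epsilon)\,d\epsilon\}$. Together with
$q_t\le1$, this gives
\begin{equation}
\label{diag}
\sup q_t\;\le\;C^n(1+t)^{-nd/2}\;.
\end{equation}

Let $\theta=(\theta_1,\dots,\theta_n)\in(\bb R^d)^n$. An exchange moves
at most two particles, and $e^{a+b}-1\le(e^{2a}-1)/2+(e^{2b}-1)/2$. By
the symmetry of $p$,
$$
L_ne^{\theta\cdot\mb x}\;\le\;\gamma(\theta)\,e^{\theta\cdot\mb x}\;,
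\qquad\gamma(\theta)=\frac12\sum_{i=1}^n\{\cosh(2R|\theta_i|)-1\}\;.
$$
Hence $\sum_{\mb z}q_s(\mb x,\mb z)e^{\theta\cdot(\mb z-\mb x)}\le
e^{s\gamma(\theta)}$. By the semigroup property,
\begin{align*}
q_t(\mb x,\mb y)\,e^{\theta\cdot(\mb y-\mb x)}
&\le\;\frac12\sum_{\mb z}q_{t/2}(\mb x,\mb z)\,q_{t/2}(\mb y,\mb z)
\big\{e^{2\theta\cdot(\mb z-\mb x)}+e^{-2\theta\cdot(\mb z-\mb y)}\big\}\\
&\le\;e^{t\gamma(2\theta)/2}\,\sup q_{t/2}\;.
\end{align*}
Let $v_i=y_i-x_i$ and $c_i=\log(1+|v_i|/Rt)$. Take $\theta_i$ in the
direction of $v_i$, with $4R|\theta_i|=c_i$. Since
$\cosh c-1\le c(e^c-1)/2$ for $c\ge0$,
$$
\theta\cdot(\mb y-\mb x)-\frac t2\gamma(2\theta)\;\ge\;
\sum_{i=1}^n\frac{c_i|v_i|}{8R}\;\ge\;\frac1{8R^2}\sum_{i=1}^n
\Psi(|v_i|,t)\;.
$$
The theorem follows from this inequality and \eqref{diag}.
\end{proof}

\end{document}
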